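\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\kopt}{\kappa_{\mathrm{opt}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Optimal block diagonal preconditioners for multiple saddle point problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

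\begin{document}
\maketitle

\begin{abstract}
For block tridiagonal multiple saddle point problems with $n$ blocks, Sogn and Zulehner proved a sharp condition number bound of about $4n/\pi$ for the Schur complement preconditioner. We determine the best bound that block diagonal preconditioners of any kind can guarantee. It equals $1/\sin(\pi/(2n))$ for odd $n$ and $\cot(\pi/(2n))$ for even $n$, which is about $2n/\pi$. An explicit preconditioner, obtained by elimination from both ends, achieves this bound whenever its Schur complements are positive definite. A regularized version comes arbitrarily close for every well-posed problem in Hilbert spaces, without any assumption on Schur complements. We also determine the best bound for every other connected block pattern with semi-definite diagonal blocks. It is finite only for trees.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of how well a multiple saddle point problem can be conditioned by a block diagonal preconditioner or, equivalently, by the choice of an inner product for each group of unknowns. Such problems come from optimal control and from mixed and coupled discretizations. Many examples are collected in \cite{BGL,BG26}.

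We study equations $\cA\bx=\mathbf{b}$ on a product $\bX=X_1\times\cdots\times X_n$ of Hilbert spaces, where $n\ge2$ and
\begin{equation}\label{eq:A}
\cA=\begin{pmatrix}
A_1&B_1'&&\\
B_1&-A_2&\ddots&\\
&\ddots&\ddots&B_{n-1}'\\[1ex]
&&B_{n-1}&(-1)^{n-1}A_n
\end{pmatrix}\colon\bX\to\bX'.
\end{equation}
All blocks are bounded, and the $A_i$ are self-adjoint and positive semi-definite. The standard block diagonal preconditioner is $\cS=\diag(S_1,\dots,S_n)$, where
\begin{equation}\label{eq:S}
S_1=A_1,\qquad S_{i+1}=A_{i+1}+B_iS_i^{-1}B_i'.
\end{equation}
Extending the results of \cite{Kuz,MGW} for two blocks, Sogn and Zulehner \cite{SZ} proved that
\begin{equation}\label{eq:SZ}
\kappa(\cS^{-1}\cA)\le\frac{\cos\big(\pi/(2n+1)\big)}{\sin\big(\pi/(4n+2)\big)}
\end{equation}
if all $S_i$ are positive definite, and that this bound is sharp.

Later work located the positive and the negative eigenvalues of $\cS^{-1}\cA$ separately, see \cite{BG23} for $n=3$, \cite{PP} for $n=4$, and \cite{BMPP} for all $n$ and for inexact Schur complements. Since \eqref{eq:SZ} is sharp, a smaller constant requires a different preconditioner. For $n=2$, rescaling one block lowers the bound from $2.62$ to $2$, see \cite[Proposition~2]{PKV}. Beigl, Sogn and Zulehner \cite{BSZ}, building on \cite{Zul}, characterized all robust block diagonal preconditioners by a spectral equivalence, without optimizing the constants. If block diagonality is given up, the spectrum can be reduced to $\{-1,1\}$, see \cite{PP}. That preconditioner, however, does not define a product norm, and its blocks cannot be applied independently.

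Our aim is to find the exact limit of block diagonal preconditioning. Let $\kopt(\cA)$ be the infimum of $\kappa(\cP^{-1}\cA)$ over all self-adjoint, positive definite, block diagonal $\cP$. The main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:cn}
\max_{\cA}\ \kopt(\cA)=c_n:=
\begin{cases}
1/\sin\big(\pi/(2n)\big)&\text{for odd }n,\\
\cot\big(\pi/(2n)\big)&\text{for even }n,
\end{cases}
\end{equation}
where $\cA$ runs through all isomorphisms of the form \eqref{eq:A}. The constant $c_n$ is smaller than the bound in \eqref{eq:SZ} for every $n\ge2$, and the ratio tends to $1/2$. No hypothesis on Schur complements is needed. In the other direction, \eqref{eq:cn} shows that no block diagonal preconditioner can avoid linear growth in $n$.

The same question can be asked for other arrangements of the blocks, such as the arrow-shaped systems of \cite{BB}. We answer it for all connected patterns. The worst case is finite exactly if the graph of the pattern is a tree and the signs of the diagonal blocks alternate. It then equals $c_d$, where $d$ counts the vertices of a longest path between two diagonal blocks that are allowed to be nonzero.

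Several tools are taken from earlier work. Elimination from both ends is the classical twisted factorization, see \cite{Meu}. Young's inequality with weights from a Chebyshev recurrence is used as in \cite{SZ}, and the comparison of shifted Schur complements with a scalar recurrence is related to the analysis in \cite{BMPP}. Interpolation between preconditioners goes back to \cite{Zul}. The lower bound is a variant of the eigenvector criteria for optimally scaled matrices in \cite{FS,Bau}.

Section~\ref{sec:theory} contains the construction and the proof of \eqref{eq:cn}. General block patterns are treated in Section~\ref{sec:graphs}, and an optimal control problem in Section~\ref{sec:appl}. Section~\ref{sec:concl} gives conclusions. The properties of two scalar recurrences are proved in the appendix.

\section{Two-sided Schur complement preconditioners}\label{sec:theory}

All Hilbert spaces are real. Some of the $X_i$, but not all, may be $\{0\}$. We write $B'\colon Y\to X'$ for the adjoint of $B\colon X\to Y'$, and a star for Hilbert space adjoints. Positive definite means coercive, and inequalities between self-adjoint operators refer to their quadratic forms.

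A \emph{block diagonal preconditioner} is an operator $\cP=\diag(P_1,\dots,P_n)$ with bounded, self-adjoint, positive definite blocks $P_i\colon X_i\to X_i'$. The operator $\cP^{-1}\cA$ is self-adjoint in the inner product $\langle\cP\cdot,\cdot\rangle$. With the associated operator norm $\|\cdot\|_{\cP}$, the condition number
\[
\kappa(\cP^{-1}\cA)=\|\cP^{-1}\cA\|_{\cP}\,\|\cA^{-1}\cP\|_{\cP}
\]
is therefore the ratio of the largest and the smallest modulus in the spectrum. We set
\[
\sigma_i=(-1)^{i-1},\quad m=\lceil n/2\rceil,\quad \theta=\frac{\pi}{2n},\quad a_n=2\sin\theta,\quad
b_n=\begin{cases}2&\text{for odd }n,\\2\cos\theta&\text{for even }n,\end{cases}
\]
so that $c_n=b_n/a_n$.

Eliminating the unknowns from both ends towards the middle produces the \emph{two-sided Schur complements} $D_i=A_i+L_i$, where $L_1=L_n=0$ and
\begin{equation}\label{eq:D}
L_i=\begin{cases}
B_{i-1}D_{i-1}^{-1}B_{i-1}'&\text{for }1<i\le n/2,\\[0.5ex]
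B_i'D_{i+1}^{-1}B_i&\text{for }n/2+1\le i<n,\\[0.5ex]
B_{i-1}D_{i-1}^{-1}B_{i-1}'+B_i'D_{i+1}^{-1}B_i&\text{for odd $n$ and }i=m.
\end{cases}
\end{equation}
For the moment we assume that
\begin{equation}\label{eq:H}
D_1,\dots,D_n\ \text{are well-defined and positive definite.}\tag{H}
\end{equation}
This assumption will be removed in Theorem~\ref{thm:general}.

For odd $n$ the preconditioner is obtained by halving the middle block:
\begin{equation}\label{eq:Podd}
\cP(\cA)=\diag\big(D_1,\dots,D_{m-1},\tfrac12D_m,D_{m+1},\dots,D_n\big).
\end{equation}
For even $n$ there are two middle blocks. Let $C=D_{m+1}^{-1}B_m$. Its adjoint in the inner products given by $D_m$ and $D_{m+1}$ is $C^*=D_m^{-1}B_m'$. With $p(t)=\sqrt{(1+t)/2}$ we define
\begin{equation}\label{eq:Peven}
\begin{aligned}
\cP(\cA)={}&\diag\big(D_1,\dots,D_{m-1},\,D_m\,p(C^*C),\,D_{m+1}\,p(CC^*),\,D_{m+2},\dots,D_n\big)\\
&+\diag(\tau_1A_1,\dots,\tau_nA_n),
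\end{aligned}
\end{equation}
where $\tau_1=\tau_n=0$ and $\tau_i=1/2$ otherwise. For odd $n$ we put $\tau_i=0$ for all $i$.

The construction has a \emph{reflection symmetry}. If we reverse the order of the blocks and multiply $\cA$ by $\sigma_n$, we obtain another operator of the form \eqref{eq:A} satisfying \eqref{eq:H}. Its preconditioner is $\cP(\cA)$ in reversed order.

Up to Corollary~\ref{cor:explicit} we write $\cP=\cP(\cA)$, equip $X_i$ with the inner product given by $D_i$, and use this inner product to identify $X_i'$ with $X_i$. Then $B_i'=B_i^*$ and
\begin{equation}\label{eq:unit}
A_i+L_i=I,
\end{equation}
where in the three cases of \eqref{eq:D} the operator $L_i$ is $B_{i-1}B_{i-1}^*$, $B_i^*B_i$, or their sum. For even $n$ we have $B_m=C$. We will also use that
\begin{equation}\label{eq:inter}
C^*f(CC^*)^{-1}C=C^*C\,f(C^*C)^{-1}
\end{equation}
for every continuous positive function $f$ on $[0,\infty)$. This follows by approximating $1/f$ by polynomials on $[0,\|C\|^2]$.

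We first estimate the preconditioned operator and then its inverse.

\begin{theorem}\label{thm:norm}
If \eqref{eq:H} holds, then $\|\cP^{-1}\cA\|_{\cP}\le b_n$.
\end{theorem}

\begin{proof}
We have to show that $\pm\cA\le b_n\cP$. In
\[
(\cA\bx,\bx)=\sum_{i=1}^n\sigma_i(A_ix_i,x_i)+2\sum_{i=1}^{n-1}(B_ix_i,x_{i+1})
\]
we estimate the coupling terms by Young's inequality with weights $t_i>0$:
\begin{equation}\label{eq:young}
2|(B_ix_i,x_{i+1})|\le
\begin{cases}
t_i\|x_i\|^2+t_i^{-1}\|B_i^*x_{i+1}\|^2&\text{for }i<n/2,\\[0.5ex]
t_i\|B_ix_i\|^2+t_i^{-1}\|x_{i+1}\|^2&\text{for }i>n/2.
\end{cases}
\end{equation}
For odd $n$ this covers all terms. The choice $t_i=1$ and \eqref{eq:unit} give
\[
|(\cA\bx,\bx)|\le\sum_{i=1}^n\big((A_i+L_i)x_i,x_i\big)+\sum_{i\ne m}\|x_i\|^2=2(\cP\bx,\bx).
\]

Now let $n$ be even. By the reflection symmetry it suffices to prove $\cA\le b_n\cP$. The numbers $\xi_i=\cos((i-\frac12)\theta)$ are positive for $0\le i\le n$ and satisfy $\xi_{i-1}+\xi_{i+1}=b_n\xi_i$. We choose $t_i=\xi_{i+1}/\xi_i$ and set
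\begin{equation}\label{eq:rho}
\rho_i=\xi_{i-1}/\xi_i\quad\text{for }1\le i\le m,\qquad
\rho_i=\xi_{i+1}/\xi_i\quad\text{for }m<i\le n.
\end{equation}
Then \eqref{eq:young} yields
\[
(\cA\bx,\bx)\le\sum_{i=1}^n\big((\sigma_iA_i+\rho_iL_i)x_i,x_i\big)
+\sum_{i\ne m,m+1}(b_n-\rho_i)\|x_i\|^2+2(Cx_m,x_{m+1}).
\]
By \eqref{eq:unit} and Lemma~\ref{lem:rho},
\[
\sigma_iA_i+\rho_iL_i=\rho_iI+(\sigma_i-\rho_i)A_i\le\rho_iI+b_n\tau_iA_i.
\]
Hence, with $f_1=b_np-\rho_m$ and $f_2=b_np-\rho_{m+1}$,
\begin{equation}\label{eq:rest}
\big((b_n\cP-\cA)\bx,\bx\big)\ge\big(f_1(C^*C)x_m,x_m\big)+\big(f_2(CC^*)x_{m+1},x_{m+1}\big)-2(Cx_m,x_{m+1}).
\end{equation}
For $t\ge0$ put $z=p(t)-1$. Then $z>-1/2$ and $t=2z^2+4z+1$. By Lemma~\ref{lem:rho} there is $u\in(0,1)$ such that
\[
f_1(t)=b_nz+u,\qquad f_2(t)=b_nz+u^{-1},\qquad b_n(u+u^{-1})=4.
\]
Since $\sqrt2\le b_n\le2$, it follows that
\[
f_2(t)>0\qquad\text{and}\qquad f_1(t)f_2(t)-t=(b_n^2-2)z^2\ge0.
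\]
By \eqref{eq:inter}, the minimum of the right-hand side of \eqref{eq:rest} over $x_{m+1}$ is $(f(C^*C)x_m,x_m)$ with $f(t)=f_1(t)-t/f_2(t)\ge0$. Thus $\cA\le b_n\cP$.
\end{proof}

To estimate the inverse we apply block elimination to $\cA-\lambda\cP$, where $\lambda=2\sin\varphi$ and $|\varphi|<\theta$. The pivots in the first $m-1$ rows are $\sigma_iZ_i$, with
\begin{equation}\label{eq:pivots}
H_1=I,\qquad Z_i=H_i-\sigma_i\lambda I,\qquad
H_{i+1}=(1+\sigma_i\lambda\tau_{i+1})A_{i+1}+B_iZ_i^{-1}B_i^*.
\end{equation}
We compare them with the numbers $r_i=r_i(\varphi)$ given by
\begin{equation}\label{eq:r}
r_0=1,\qquad r_i=\frac1{r_{i-1}}-\sigma_i\lambda .
\end{equation}
By Lemma~\ref{lem:r}, $r_0,\dots,r_{m-1}$ are positive. We say that a self-adjoint operator $H$ \emph{lies between} the numbers $\beta$ and $\gamma$ if $\min(\beta,\gamma)I\le H\le\max(\beta,\gamma)I$.

\begin{lemma}\label{lem:pivots}
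For $1\le i\le n/2$ the operator $H_i$ lies between $1$ and $1/r_{i-1}$. For $1\le i\le m-1$ the operator $Z_i$ lies between $1$ and $r_i$ and is therefore invertible.
\end{lemma}

\begin{proof}
The claim holds for $H_1$. Suppose that it holds for $H_i$, where $i\le m-1$. Then $Z_i$ lies between $1-\sigma_i\lambda$ and $r_i$, and so between $1$ and $r_i$ by Lemma~\ref{lem:r}. Hence $Z_i^{-1}$ lies between $1$ and $1/r_i$. By Lemma~\ref{lem:r} so does the number $1+\sigma_i\lambda\tau_{i+1}$. If $i+1\le n/2$, then $A_{i+1}+B_iB_i^*=I$ with $A_{i+1}\ge0$, and the claim for $H_{i+1}$ follows from \eqref{eq:pivots}.
\end{proof}

\begin{theorem}\label{thm:inverse}
If \eqref{eq:H} holds, then $\cA$ is an isomorphism and $\|\cA^{-1}\cP\|_{\cP}\le1/a_n$.
\end{theorem}

\begin{proof}
It suffices to show that $\cA-\lambda\cP$ is invertible for all $\lambda=2\sin\varphi$ with $|\varphi|<\theta$. Lemma~\ref{lem:pivots} allows us to eliminate the first $m-1$ unknowns. By the reflection symmetry it also applies to the last $m-1$ unknowns, with $\varphi$ replaced by $\sigma_n\varphi$. We denote the operators of this second elimination by $H_i$ and $Z_i$ as well, indexed by their original row $i>m$. Put
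\[
\psi=\sigma_m\varphi,\qquad \mu=\sigma_m\lambda=2\sin\psi,\qquad
w=\tan\Big(\frac\pi4-\big(m-\tfrac12\big)\psi\Big)>0.
\]
By Lemma~\ref{lem:r},
\begin{equation}\label{eq:h}
h:=\frac1{r_{m-1}(\varphi)}=\frac\mu2+w\cos\psi,\qquad
\tilde h:=\frac1{r_{m-1}(-\varphi)}=-\frac\mu2+w^{-1}\cos\psi .
\end{equation}

For odd $n$ the Schur complement that remains is $\sigma_m$ times
\[
A_m+B_{m-1}Z_{m-1}^{-1}B_{m-1}^*+B_m^*Z_{m+1}^{-1}B_m-\frac\mu2I .
\]
Both $Z_{m-1}^{-1}$ and $Z_{m+1}^{-1}$ lie between $1$ and $h$. By \eqref{eq:unit}, the displayed operator lies between the positive numbers $1-\sin\psi$ and $w\cos\psi$. So it is invertible.

For even $n$ the reflection symmetry exchanges $\lambda$ and $-\lambda$, and we may assume that $\mu\ge0$. The remaining Schur complement is
\[
\begin{pmatrix}
\sigma_m\big(H_m-\mu\,p(C^*C)\big)&C^*\\
C&-\sigma_m\big(H_{m+1}+\mu\,p(CC^*)\big)
\end{pmatrix}.
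\]
Lemma~\ref{lem:r} gives $h\le1\le\tilde h$. Thus $H_m\ge hI$ and $I\le H_{m+1}\le\tilde hI$ by Lemma~\ref{lem:pivots}. In particular, the lower right block is invertible. Eliminating it leaves $\sigma_m$ times
\[
H_m-\mu\,p(C^*C)+C^*\big(H_{m+1}+\mu\,p(CC^*)\big)^{-1}C .
\]
Inversion reverses the order of positive definite operators. By \eqref{eq:inter}, the last operator is therefore bounded from below by $g(C^*C)\,\big(\tilde hI+\mu\,p(C^*C)\big)^{-1}$, where
\[
g(t)=\big(h-\mu p(t)\big)\big(\tilde h+\mu p(t)\big)+t .
\]
Since the spectrum of $C^*C$ is compact, it remains to show that $g(t)>0$ for $t\ge0$.

Put $y=p(t)-\frac12>0$, so that $t=2y^2+2y-\frac12$. From \eqref{eq:h} and $w^{-1}-w=2\tan((n-1)\psi)$ we obtain
\begin{align*}
g(t)&=(w\cos\psi-\mu y)(w^{-1}\cos\psi+\mu y)+t\\
&=\cos^2\psi-4y\cos^2\psi\,\tan\psi\,\tan((n-1)\psi)-4y^2\sin^2\psi+t .
\end{align*}
Because $0\le n\psi<\pi/2$, we have $\tan\psi\,\tan((n-1)\psi)<1$ and $\cos2\psi>0$. Consequently,
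\[
g(t)>(1-4y)\cos^2\psi-4y^2\sin^2\psi+2y^2+2y-\tfrac12=2\cos(2\psi)\big(y-\tfrac12\big)^2\ge0. \qedhere
\]
\end{proof}

Together the two theorems give the following estimate.

\begin{corollary}\label{cor:explicit}
If \eqref{eq:H} holds, then the spectrum of $\cP(\cA)^{-1}\cA$ is contained in $[-b_n,-a_n]\cup[a_n,b_n]$, and $\kappa(\cP(\cA)^{-1}\cA)\le c_n$.
\end{corollary}

\begin{remark}
For $n=2$ the preconditioner \eqref{eq:Peven} is, up to a factor, the geometric mean of the two classical Schur complement preconditioners. This is the interpolated preconditioner of \cite{Zul}.
\end{remark}

Next we remove Assumption \eqref{eq:H}. Adding $\varepsilon I$ to each $A_i$ enforces \eqref{eq:H}, but this perturbation need not be small in the norm of the resulting preconditioner. It becomes small if we raise the preconditioner to a power slightly below one.

\begin{theorem}\label{thm:general}
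Let $\cA$ be any isomorphism of the form \eqref{eq:A}, and let $\eta>0$. Then there is a block diagonal preconditioner $\cP$ with $\kappa(\cP^{-1}\cA)\le c_n+\eta$.
\end{theorem}

\begin{proof}
Take any block diagonal preconditioner $\cR$ and any $\kappa_0\ge\kappa(\cR^{-1}\cA)$. We use the inner product given by $\cR$ to identify $\bX'$ with $\bX$. After scaling $\cR$ we have $\|\cA\|=1$ and $\|\cA^{-1}\|\le\kappa_0$. For $0<\varepsilon\le1/(2\kappa_0)$ let
\[
\cA_\varepsilon=\cA+\varepsilon\cJ,\qquad\cJ=\diag(\sigma_1I,\dots,\sigma_nI).
\]
Then $\|\cA_\varepsilon\|\le2$ and $\|\cA_\varepsilon^{-1}\|\le2\kappa_0$. The two-sided Schur complements of $\cA_\varepsilon$ satisfy $D_i\ge\varepsilon I$. So $\cP_\varepsilon=\cP(\cA_\varepsilon)$ is defined, and $\cP_\varepsilon\ge\frac\varepsilon2I$. For $0<\nu<1$ we set
\begin{equation}\label{eq:Preg}
\cP=\cP_\varepsilon^{\,\nu}.
\end{equation}

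Heinz's inequality \cite{Heinz} states that
\[
\|W^\nu YW^\nu\|\le\|WYW\|^\nu\,\|Y\|^{1-\nu}
\]
for bounded $Y$ and bounded, self-adjoint, positive definite $W$. (It follows from the three lines theorem for $\zeta\mapsto W^\zeta YW^\zeta$ on the complexified space.) We apply it with $(W,Y)=(\cP_\varepsilon^{-1/2},\cA_\varepsilon)$ and with $(W,Y)=(\cP_\varepsilon^{1/2},\cA_\varepsilon^{-1})$. Theorems~\ref{thm:norm} and \ref{thm:inverse} then give
\[
\|\cP^{-1/2}\cA_\varepsilon\cP^{-1/2}\|\le b_n^\nu\,2^{1-\nu},\qquad
\|\cP^{1/2}\cA_\varepsilon^{-1}\cP^{1/2}\|\le a_n^{-\nu}(2\kappa_0)^{1-\nu}.
\]
Moreover,
\[
\|\cP^{-1/2}(\cA_\varepsilon-\cA)\cP^{-1/2}\|\le\varepsilon\,(2/\varepsilon)^\nu\le2\varepsilon^{1-\nu}.
\]
Therefore
\[
\kappa(\cP^{-1}\cA)\le\frac{b_n^\nu\,2^{1-\nu}+2\varepsilon^{1-\nu}}{a_n^\nu\,(2\kappa_0)^{\nu-1}-2\varepsilon^{1-\nu}}
\]
as soon as the denominator is positive. As $\varepsilon\to0$, the right-hand side tends to $c_n^\nu(4\kappa_0)^{1-\nu}$. The claim follows by choosing first $\nu$ close to $1$ and then $\varepsilon$ small.
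\end{proof}

\begin{remark}\label{rem:uniform}
The parameters $\nu$ and $\varepsilon$ depend only on $n$, $\eta$ and $\kappa_0$. If $S_1,\dots,S_n$ are positive definite, we can take $\cR=\cS$ and let $\kappa_0$ be the bound in \eqref{eq:SZ}. One pair $(\nu,\varepsilon)$ then serves for all problems with $n$ blocks covered by \cite{SZ}.
\end{remark}

We turn to lower bounds. They rest on the following observation.

\begin{lemma}\label{lem:balanced}
Let $\cA$ be an invertible symmetric block matrix, not necessarily block tridiagonal. Call a number $\lambda>0$ \emph{balanced} if there are vectors $\bx$, $\by$ such that
\[
\cA\bx=\pm\lambda\bx,\qquad\cA\by=\pm\lambda\by,\qquad x_ix_i^\top+y_iy_i^\top=I\quad\text{for all }i,
\]
where the two signs are independent. If $\lambda$ and $\Lambda$ are balanced, then $\kopt(\cA)\ge\Lambda/\lambda$.
\end{lemma}

\begin{proof}
Let $\cP$ be a block diagonal preconditioner. Let $a$ and $b$ be the smallest and the largest modulus of an eigenvalue of $\cP^{-1}\cA$. Then
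\begin{equation}\label{eq:ab}
a^2\,\bz^\top\cP\bz\le(\cA\bz)^\top\cP^{-1}(\cA\bz)\le b^2\,\bz^\top\cP\bz\qquad\text{for all }\bz.
\end{equation}
We add these inequalities for $\bz=\bx$ and $\bz=\by$. Since $\cP$ and $\cP^{-1}$ are block diagonal, this gives
\[
a^2\tr\cP\le\lambda^2\tr\cP^{-1}\le b^2\tr\cP .
\]
The same holds for $\Lambda$. Hence $\Lambda/\lambda\le b/a$.
\end{proof}

Let $\cE_n$ be the matrix of the form \eqref{eq:A} with $X_i=\mathbb{R}$, $B_i=1$, $A_1=A_n=1$, and $A_i=0$ for $1<i<n$. It satisfies \eqref{eq:H}, and its Schur complements \eqref{eq:S} are positive. We can now prove the main result.

\begin{theorem}\label{thm:main}
Every isomorphism $\cA$ of the form \eqref{eq:A} satisfies $\kopt(\cA)\le c_n$. Equality holds for $\cA=\cE_n$.
\end{theorem}

\begin{proof}
The inequality is Theorem~\ref{thm:general}. For the equality it suffices, by Lemma~\ref{lem:balanced}, to show that $a_n$ and $b_n$ are balanced for $\cE_n$.

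Let $v_i(\vartheta)=\cos((i-\frac12)\vartheta)$ and $\bv(\vartheta)=(v_1(\vartheta),\dots,v_n(\vartheta))^\top$. We have $v_0=v_1$ and $v_{i-1}+v_{i+1}=2\cos\vartheta\;v_i$. Thus $\cE_n\bv(\vartheta)=2\cos\vartheta\;\bv(\vartheta)$ whenever $v_{n+1}=\sigma_nv_n$. This is the case if
\begin{equation}\label{eq:bc}
\sin n\vartheta=0\ \text{ for odd }n,\qquad\cos n\vartheta=0\ \text{ for even }n.
\end{equation}
Condition \eqref{eq:bc} is invariant under $\vartheta\mapsto\pi-\vartheta$, and $v_i(\pi-\vartheta)=\sigma_i\sin((i-\frac12)\vartheta)$. For every solution $\vartheta\in[0,\pi/2)$ of \eqref{eq:bc}, the vectors $\bv(\vartheta)$ and $\bv(\pi-\vartheta)$ therefore show that $2\cos\vartheta$ is balanced. The solution $\vartheta=\pi/2-\theta$ gives $a_n$. The solutions $\vartheta=0$ for odd $n$ and $\vartheta=\theta$ for even $n$ give $b_n$.
\end{proof}

\begin{remark}\label{rem:eta}
Theorem~\ref{thm:general} does not hold in general with $\eta=0$. For $\cA=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and any diagonal $\cP>0$, the matrix $\cP^{-1}\cA$ has negative determinant and positive trace. Hence $\kappa(\cP^{-1}\cA)>1=c_2$.
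\end{remark}

The results also identify the best scaling of the one-sided Schur complements \eqref{eq:S}. For $n=2$ this is the scaling given in \cite[Proposition~2]{PKV}.

\begin{corollary}\label{cor:half}
If $S_1,\dots,S_n$ are positive definite, then $\widehat{\cS}=\diag(S_1,\dots,S_{n-1},\frac12S_n)$ satisfies
\[
\kappa(\widehat{\cS}^{-1}\cA)\le c_{2n-1}=\frac1{\sin\big(\pi/(4n-2)\big)} .
\]
No preconditioner $\diag(\omega_1S_1,\dots,\omega_nS_n)$ with numbers $\omega_i>0$ has a smaller worst case, even if the $\omega_i$ may depend on $\cA$.
\end{corollary}

\begin{proof}
Append $n-1$ spaces $\{0\}$ to $\bX$. For the resulting problem with $2n-1$ blocks, \eqref{eq:Podd} is $\widehat{\cS}$, and Corollary~\ref{cor:explicit} gives the estimate.

Conversely, merge the unknowns $i$ and $2n-i$ of $\cE_{2n-1}$ into one block for each $i<n$. This gives a matrix of the form \eqref{eq:A} with $n$ blocks, for which $S_1=\dots=S_{n-1}=I$ and $S_n=2$. Every weighted Schur complement preconditioner of this matrix is a diagonal preconditioner of $\cE_{2n-1}$, so Theorem~\ref{thm:main} applies.
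\end{proof}

Table~\ref{tab} compares the three constants.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
$n$&2&3&4&5&6&10\\
\midrule
bound \eqref{eq:SZ} for $\cS$&2.62&4.05&5.41&6.74&8.06&13.23\\
bound $c_{2n-1}$ for $\widehat{\cS}$&2&3.24&4.49&5.76&7.03&12.11\\
optimal bound $c_n$&1&2&2.41&3.24&3.73&6.31\\
\bottomrule
\end{tabular}
\caption{Worst-case condition numbers for problems with $n$ blocks.}\label{tab}
\end{table}

\section{Extension: General block patterns}\label{sec:graphs}

In this section the tridiagonal form is replaced by an arbitrary pattern. A \emph{pattern} consists of a connected simple graph $G$ on $\{1,\dots,n\}$ and labels $e_i\in\{1,-1,0\}$. Let $\mathcal{C}(G,e)$ be the class of all self-adjoint isomorphisms $\cA=(\cA_{ij})\colon\bX\to\bX'$, on any product of $n$ Hilbert spaces, with the following properties:
\begin{itemize}
\item $\cA_{ij}=0$ if $i$ and $j$ are distinct and not adjacent;
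\item $e_i\cA_{ii}\ge0$ if $e_i\ne0$, and $\cA_{ii}=0$ if $e_i=0$.
\end{itemize}
We call the pattern an \emph{alternating tree} if $G$ is a tree and $e_ie_j=(-1)^{\dist(i,j)}$ whenever $e_ie_j\ne0$. In this case we set
\[
d=1+\max\{\dist(i,j):e_ie_j\ne0\},
\]
and $d=1$ if all labels vanish. Formula \eqref{eq:cn} gives $c_1=1$.

\begin{theorem}\label{thm:graphs}
For every pattern with $n\ge2$ vertices,
\[
\sup_{\cA\in\mathcal{C}(G,e)}\kopt(\cA)=
\begin{cases}
c_d&\text{if the pattern is an alternating tree,}\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
We first prove the upper bound for alternating trees by induction on the number of vertices. For a single vertex the operator is definite, and $\kopt=1$.

\emph{Suppose that some leaf $j$ has $e_j=0$.} Let $k$ be its neighbour. Since $\cA$ is onto, so is $\cA_{jk}\colon X_k\to X_j'$. Let $N$ be the kernel of $\cA_{jk}$. The restriction $B_0\colon N^\perp\to X_j'$ of $\cA_{jk}$ is an isomorphism. Let $\mathbf{Y}$ be the product of the spaces $X_i$, $i\ne j$, with $X_k$ replaced by $N$. On $\mathbf{Y}\times N^\perp\times X_j$ we have
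\[
\cA=\begin{pmatrix}\widehat{\cA}&0&0\\0&0&B_0'\\0&B_0&0\end{pmatrix}
+\begin{pmatrix}0&F_1'&0\\F_1&F_2&0\\0&0&0\end{pmatrix}
\]
with bounded $F_1$ and $F_2$. The lower right $2$-by-$2$ block of $\cA$ is invertible, and the corresponding Schur complement is $\widehat{\cA}$. So $\widehat{\cA}$ is an isomorphism. Its pattern is obtained by deleting $j$ and is an alternating tree with the same $d$.

Let $\widehat{\cP}$ be a block diagonal preconditioner for $\widehat{\cA}$, and let $a\le b$ be the extreme moduli in the spectrum of $\widehat{\cP}^{-1}\widehat{\cA}$. If $\mathbf{Y}=\{0\}$, take $a=b=1$. Let $R$ represent the inner product of $N^\perp$, and put
\[
\cP_t=\diag\big(\widehat{\cP},\ tR,\ t^{-1}a^{-2}B_0R^{-1}B_0'\big),\qquad t\ge1.
\]
This operator is block diagonal for the original partition. Preconditioned by $\cP_t$, the first summand of $\cA$ has its spectrum in $[-b,-a]\cup[a,b]$, because the square of its lower right $2$-by-$2$ block is $a^2I$. The second summand has norm $O(t^{-1/2})$. Hence $\limsup_{t\to\infty}\kappa(\cP_t^{-1}\cA)\le b/a$, and the induction hypothesis gives $\kopt(\cA)\le c_d$.

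\emph{Suppose that all leaves have nonzero labels.} Then a longest path in $G$ has $d$ vertices. We merge the vertices into $d$ groups.
\begin{itemize}
\item If $d=2k-1$, every vertex is within distance $k-1$ of the middle vertex of this path. For $i\le k$, group $i$ consists of the vertices at distance $k-i$ from it. The other groups are empty.
\item If $d=2k$, removing the middle edge of the path leaves two trees of depth $k-1$, rooted at the ends of that edge. For $i\le k$, the vertices of depth $k-i$ form group $i$ in the first tree and group $d+1-i$ in the second.
\end{itemize}
With respect to these groups, $\cA$ or $-\cA$ has the form \eqref{eq:A} with $d$ blocks. We apply the proof of Theorem~\ref{thm:general} with an $\cR$ that is block diagonal for the original partition. There are no edges inside a group, and each vertex outside the middle has exactly one neighbour closer to the middle. By \eqref{eq:D} and induction, the operators $D_i$ of $\cA_\varepsilon$ are therefore block diagonal for the original partition. Each middle group is a single vertex. Thus $\cP_\varepsilon$ and its power \eqref{eq:Preg} are block diagonal for the original partition too, and $\kopt(\cA)\le c_d$.

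For the lower bounds we place a matrix on a subgraph and choose $X_i=\{0\}$ elsewhere. For an alternating tree with $d\ge2$ we place $\pm\cE_d$ on a path that realizes $d$ and use Theorem~\ref{thm:main}. For $d=1$ there is nothing to prove.

\emph{Suppose that $G$ contains a cycle} of length $\ell\ge3$. Index its vertices modulo $\ell$. Let $X_j=\mathbb{R}^2$ and $\cA_{j+1,j}=\cA_{j,j+1}^\top=Q(\gamma)$, where $Q(\gamma)$ is the rotation by the angle $\gamma$, and let all other blocks vanish. For $0\ne v\in\mathbb{R}^2$ and $0\le k<\ell$, the vector with components $x_j=Q(-2\pi kj/\ell)v$ is an eigenvector with eigenvalue $2\cos(\gamma+2\pi k/\ell)$. These vectors span $\bX$. So $\cA$ is invertible for all $\gamma\ne\pi/2$ close to $\pi/2$. Taking the two coordinate vectors for $v$ shows that the moduli of all eigenvalues are balanced. By Lemma~\ref{lem:balanced},
\[
\kopt(\cA)\ge\frac{|\cos(\gamma+2\pi/\ell)|}{|\cos\gamma|}\to\infty\qquad\text{as }\gamma\to\pi/2.
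\]

\emph{Suppose finally that the signs do not alternate.} Then there is a path with $\ell\ge2$ vertices whose end labels have the product $(-1)^\ell$. On it we place, up to sign, the tridiagonal matrix with off-diagonal entries $1$ and diagonal $(1,0,\dots,0,(-1)^\ell t)$, where $0<t<1$. The solutions of the first $\ell-1$ equations of $\cA\bz=0$ are the multiples of $\bz=(1,-1,-1,1,1,-1,-1,\dots)^\top$. The last entry of $\cA\bz$ has modulus $1-t$, so $\cA$ is invertible. Let $\tilde{\bz}$ be $\bz$ with the sign of its last entry changed. The last entry of $\cA\tilde{\bz}$ has modulus $1+t$, while $\tilde{\bz}^\top\cP\tilde{\bz}=\bz^\top\cP\bz$ for every diagonal $\cP$. Now \eqref{eq:ab} gives $\kopt(\cA)\ge(1+t)/(1-t)$, which is unbounded as $t\to1$.
\end{proof}

\begin{remark}
The arrow-shaped systems of \cite{BB} have $d\le3$, so $\kopt\le2$ for any number of blocks. The operators \eqref{eq:A} with $A_2=\dots=A_n=0$ are those used in \cite{SZ} to show that \eqref{eq:SZ} is sharp. For them $d=1$, and hence $\kopt=1$.
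\end{remark}

\section{Application: Optimal control with boundary observation}\label{sec:appl}

We illustrate the results with a model problem from \cite{MNN,SZ}. Let $\Omega$ be a bounded Lipschitz polygon or polyhedron, $g\in L^2(\partial\Omega)$ and $\alpha>0$. The task is to minimize
\[
\tfrac12\|\partial_nu-g\|_{L^2(\partial\Omega)}^2+\tfrac\alpha2\|f\|_{L^2(\Omega)}^2
\]
over $u\in U=H^2(\Omega)\cap H^1_0(\Omega)$ and $f\in L^2(\Omega)$ with $-\Delta u+f=0$. Let $w\in L^2(\Omega)$ be the Lagrange multiplier. In the ordering $\bx=(f,w,u)$, the operator $\cA_\alpha$ of the optimality system has the form \eqref{eq:A} with $n=3$ and
\[
\langle\cA_\alpha\bx,\bx\rangle=\alpha\|f\|_{L^2(\Omega)}^2+2(f-\Delta u,w)_{L^2(\Omega)}+\|\partial_nu\|_{L^2(\partial\Omega)}^2 .
\]
It is shown in \cite[Section~3]{SZ} that $S_1$, $S_2$, $S_3$ are positive definite, with quadratic forms
\[
\alpha\|f\|_{L^2(\Omega)}^2,\qquad\alpha^{-1}\|w\|_{L^2(\Omega)}^2,\qquad
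\|\partial_nu\|_{L^2(\partial\Omega)}^2+\alpha\|\Delta u\|_{L^2(\Omega)}^2 .
\]
The bound obtained there is $4.05$. Assumption \eqref{eq:H} fails for this problem, since $A_3$ vanishes on $H_0^2(\Omega)$. Corollary~\ref{cor:half}, Theorem~\ref{thm:general} and Remark~\ref{rem:uniform} still apply and give the following result.

\begin{corollary}
For all $\alpha>0$, the condition number of $\cA_\alpha$ in the norm given by
\[
\|\bx\|^2=\alpha\|f\|_{L^2(\Omega)}^2+\frac1\alpha\|w\|_{L^2(\Omega)}^2
+\frac12\|\partial_nu\|_{L^2(\partial\Omega)}^2+\frac\alpha2\|\Delta u\|_{L^2(\Omega)}^2
\]
is at most $1+\sqrt5\approx3.24$. Moreover, for every $\eta>0$ there are $\nu$ and $\varepsilon$, independent of $\alpha$ and $\Omega$, such that the preconditioner \eqref{eq:Preg} built from $\cR=\cS$ satisfies $\kappa(\cP^{-1}\cA_\alpha)\le2+\eta$.
\end{corollary}

The four-block optimality systems of \cite{BSZ}, which include parabolic and hyperbolic state equations, have $A_2=A_4=0$. Theorem~\ref{thm:graphs} applies with $d=3$ and gives $\kopt\le2$ whenever they are well-posed.

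\section{Conclusions}\label{sec:concl}

We have determined the worst case of optimal block diagonal preconditioning for multiple saddle point problems, for every number of blocks and every connected block pattern. In the block tridiagonal case it is asymptotically half of the bound for the Schur complement preconditioner, and well-posedness is the only assumption.

The preconditioners \eqref{eq:Podd} and $\widehat{\cS}$ consist of Schur complements alone. The preconditioners \eqref{eq:Peven} and \eqref{eq:Preg} involve fractional powers, and we have not studied their efficient realization. When \eqref{eq:H} fails, the bound $c_n$ is reached up to an arbitrarily small $\eta>0$. By Remark~\ref{rem:eta} this cannot be avoided for $n=2$. We do not know whether $\eta=0$ is always possible in Theorem~\ref{thm:general} for $n\ge3$.

\appendix
\section{Appendix}

We prove here the properties of the numbers \eqref{eq:rho} and \eqref{eq:r} used in Section~\ref{sec:theory}.

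\begin{lemma}\label{lem:rho}
Let $n=2m$.
\begin{enumerate}
\item We have $\sigma_i-\rho_i\le b_n\tau_i$ for $1\le i\le n$.
\item The number $u=\xi_{m+1}/\xi_m\in(0,1)$ satisfies $\rho_m=b_n-u$, $\rho_{m+1}=b_n-u^{-1}$ and $b_n(u+u^{-1})=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\xi_0=\xi_1>\xi_2>\dots>\xi_n=-\xi_{n+1}>0$. Hence $\rho_1=1=\sigma_1$, $\rho_n=-1=\sigma_n$, and $\rho_i\ge1$ for $i\le m$. For $m<i<n$ we have $\xi_i=b_n\xi_{i+1}-\xi_{i+2}\le3\xi_{i+1}$. So $\rho_i\ge1/3$, and $\sigma_i-\rho_i\le2/3\le b_n/2$. This proves the first claim.

The formulas for $\rho_m$ and $\rho_{m+1}$ follow from $\xi_{i-1}+\xi_{i+1}=b_n\xi_i$. Finally, $\xi_m=\cos(\frac\pi4-\frac\theta2)$ and $\xi_{m+1}=\cos(\frac\pi4+\frac\theta2)$. Thus $\xi_m^2+\xi_{m+1}^2=1$ and $\xi_m\xi_{m+1}=b_n/4$, which gives the last identity.
\end{proof}

\begin{lemma}\label{lem:r}
Let $n\ge2$, $|\varphi|<\theta$ and $\lambda=2\sin\varphi$.
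\begin{enumerate}
\item The numbers $r_0,\dots,r_{m-1}$ are well-defined and positive. With $\psi=\sigma_m\varphi$,
\[
\frac1{r_{m-1}}=\sin\psi+\cos\psi\,\tan\Big(\frac\pi4-\big(m-\tfrac12\big)\psi\Big).
\]
\item Let $1\le i\le m-1$. Then $r_i\le1-|\lambda|$ if $\sigma_i\lambda\ge0$, and $r_i\ge1+|\lambda|$ if $\sigma_i\lambda\le0$. In particular, $1-\sigma_i\lambda$ lies between $1$ and $r_i$.
\item For $1\le i\le m-1$ and $0\le\tau\le1/2$, the number $1+\sigma_i\lambda\tau$ lies between $1$ and $1/r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_i(\varphi)=\cos((i-\frac12)\varphi)+\sigma_i\sin((i-\frac12)\varphi)$. Then $q_0=q_1$. Moreover, $q_i>0$ for $0\le i\le m$, because $(m-\frac12)|\varphi|<\pi/4$. The addition theorems give
\[
q_{i-1}(\varphi)-q_{i+1}(\varphi)=\sigma_i\lambda\,q_i(\varphi),\qquad
q_{i-1}(\varphi)+q_{i+1}(\varphi)=2\cos\varphi\;q_i(-\varphi).
\]
The first identity shows that $r_i=q_{i+1}/q_i>0$ for $0\le i\le m-1$. Adding the two identities for $i=m$ yields
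\[
\frac1{r_{m-1}}=\frac{q_{m-1}(\varphi)}{q_m(\varphi)}=\sin\psi+\cos\psi\;\frac{q_m(-\varphi)}{q_m(\varphi)},
\]
and the last quotient equals $\tan(\frac\pi4-(m-\frac12)\psi)$. This proves the first claim.

The second claim follows by induction from \eqref{eq:r}. If $\sigma_i\lambda\ge0$, then $r_{i-1}\ge1$, and so $r_i\le1-|\lambda|$. If $\sigma_i\lambda\le0$, then $0<r_{i-1}\le1$, and so $r_i\ge1+|\lambda|$.

The third claim is empty unless $n\ge3$, and then $|\lambda|<a_n\le1$. If $\sigma_i\lambda\ge0$, we have
\[
1\le1+\tau|\lambda|\le\frac1{1-|\lambda|}\le\frac1{r_i}.
\]
If $\sigma_i\lambda\le0$, we have
\[
1\ge1-\tau|\lambda|\ge1-\frac{|\lambda|}2\ge\frac1{1+|\lambda|}\ge\frac1{r_i}. \qedhere
\]
\end{proof}

\end{document}
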